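\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\ALCI}{\mathcal{ALCI}}
\newcommand{\ALCO}{\mathcal{ALCO}}
\newcommand{\ALCIO}{\mathcal{ALCIO}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Nmc}{\mathcal{N}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Bmf}{\mathfrak{B}}
\newcommand{\Smf}{\mathfrak{S}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\ThreeExp}{\textsc{3ExpTime}}

\title{Conservative Extensions and Weak Separability in\\
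Description Logics with Nominals and Inverse Roles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak separability of data examples under a signature restriction, and
conservative extensions of ontologies, in the description logics between $\ALC$
and $\ALCIO$. Both problems have a projective version, which admits fresh
concept names, and a non-projective one. Jung, Lutz, Pulcini, and Wolter proved
that the projective versions are \ThreeExp-complete in $\ALCO$, and left open
$\ALCIO$ and the non-projective case. We extend their theorem to $\ALCIO$.
Without fresh concept names, both problems turn out to be undecidable in
$\ALCO$, whereas conservative extensions in the more expressive $\ALCIO$ are
still \ThreeExp-complete. We also show that non-projective separability is
\TwoExp-complete in $\ALC$ and $\ALCI$. This settles conservative extensions in
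all four logics. It settles separability except for the non-projective case in
$\ALCIO$, where we obtain only a lower bound.
\end{abstract}

\section{Introduction}

Several tasks in ontology engineering ask for a description logic (DL) concept
that tells two classes of models apart. In concept learning, some individuals of
a knowledge base (KB) are labeled as positive or negative examples. One looks
for a concept that the KB entails for every positive and for no negative example,
a problem known as \emph{weak separability}~\cite{FJLPW,JLPW22}. In ontology
maintenance, one adds axioms to an ontology and asks whether the result is a
\emph{conservative extension}, that is, whether every satisfiable concept over
the old vocabulary has remained satisfiable. This problem is \TwoExp-complete in
$\ALC$ and $\mathcal{ALCQI}$, and undecidable in $\mathcal{ALCQIO}$
\cite{GLW,LWW}.

Jung, Lutz, Pulcini, and Wolter~\cite{JLPW21} showed that the two tasks are
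closely linked once separating concepts are confined to a given signature. They
concentrate on the \emph{projective} versions, in which concepts may also use
fresh concept names. These are \TwoExp-complete in $\ALC$ and $\ALCI$ and
\ThreeExp-complete in $\ALCO$. They ask for the complexity of projective
separability in $\ALCIO$, where their characterization by forest models fails.
They also ask for the complexity of the \emph{non-projective} problems, which
include conservative extensions in their usual sense. The aim of this paper is
to answer these questions.

We begin with $\ALCO$ and show that both non-projective problems are
undecidable. For conservative extensions, it suffices to extend an
$\ALC$-ontology by axioms with one nominal. The nominal tests whether two
elements are bisimilar, and an induction from the leaves turns this into a test
for non-bisimilarity. The same idea, for equality of subterms, underlies the
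undecidability of universality for rigid tree automata~\cite{JKV}. The closest
result on nominals that we know of concerns a different problem: the existence
of uniform interpolants in hybrid modal logic is undecidable~\cite{JKW}.

We then prove that both projective problems are \ThreeExp-complete in $\ALCIO$.
We replace forest models by finite models, and annotate each element with the
types of its bisimilar partners, as in the mosaic technique of~\cite{AJMOW}. The
resulting condition is decided using Boja\'nczyk's theorem on two-way automata
over finite graphs~\cite{Boj}, combined with finite covers in the spirit
of~\cite{BB}.

Non-projective conservative extensions in $\ALCIO$ are \ThreeExp-complete too, so
that adding inverse roles to $\ALCO$ restores decidability. The reason is a
dichotomy. Each connected part of a model is either rigid and of bounded size, or
flexible enough to make every element definable, in which case fresh concept
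names can be simulated.

We finally show that non-projective separability is \TwoExp-complete in $\ALCI$
and $\ALC$. For $\ALCI$ we use the same dichotomy, a precursor of which is the
analysis of complete types for the full signature in~\cite{JLPW22}. For $\ALC$ we
count bisimilarity classes up to a threshold, a device familiar from tree
automata with disequality constraints~\cite{BT}. Non-projective separability in
$\ALCIO$ is the one case in which we do not determine decidability.

\section{Preliminaries}

We use standard DL notation~\cite{BHLS}. Throughout, $\Lmc$ is one of $\ALC$,
$\ALCI$, $\ALCO$, and $\ALCIO$. All four have the finite model property. An
\emph{ontology} is a finite set of concept inclusions (CIs). A \emph{KB}
$\Kmc=(\Omc,\Dmc)$ adds a database of facts $A(c)$ and $r(c,d)$, in which every
individual name of $\Omc$ occurs. A \emph{signature} $\Sigma$ is a finite set of
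concept, role, and individual names. A \emph{$\Sigma$-role} is $r$ or $r^-$ with
$r\in\Sigma$.

A \emph{graph} is a structure in which individual names are treated like concept
names, and so need not denote. The \emph{color} of an element is the set of
unary symbols it satisfies. We call $y$ an \emph{$R$-neighbor} of $x$ if $(x,y)$
is in the role $R$. Distance, components, and girth refer to the underlying
undirected multigraph. Bisimulations refer to the signature $\Sigma$ at hand.
They preserve colors, and they follow edges in both directions unless the logic
is $\ALC$ or $\ALCO$. The notion of $n$-bisimilarity is as usual.

A graph is \emph{minimal} if no two distinct elements are bisimilar. The quotient
by bisimilarity, called the \emph{contraction}, is minimal, and every
bisimulation into a minimal graph is functional. Two connected graphs are
\emph{bisimilar} if they contain a pair of bisimilar elements. For two-way
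bisimulations, every element of either graph then has a partner in the other.

A \emph{$\kappa$-fold cover} of $X$ is a graph $Y$ with a surjective
color-preserving homomorphism $p\colon Y\to X$ such that each $y$ has at least
$\kappa$ $R$-neighbors above every $R$-neighbor of $p(y)$. Every finite connected
graph has finite, connected, bipartite $\kappa$-fold covers of arbitrarily large
girth. To see this, replace each edge by $\kappa$ parallel ones and recall that
finite multigraphs have finite coverings of large girth (see
also~\cite{Otto}).

For an ontology or KB, $\sub$ denotes the closure under subconcepts and single
negation of its concepts, the unary symbols in $\Sigma$, and the concepts
$\exists R.\top$ for the $\Sigma$-roles $R$ of the logic. A \emph{type} is a
maximal Boolean-consistent subset of $\sub$ that respects the CIs. We write
$t\leadsto_R t'$ if $C\in t'$ implies $\exists R.C\in t$ whenever
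$\exists R.C\in\sub$, and $C\in t$ implies $\exists R^-.C\in t'$ whenever
$\exists R^-.C\in\sub$.

A \emph{system} is a finite set of equations $Q\equiv D_Q$ that define fresh
concept names by $\ALCI$-concepts in which these names occur only positively.
It has two blocks, possibly empty. The first refers only to its own names and is
interpreted as a greatest fixpoint. The second is then interpreted as a least
fixpoint. This interpretation is invariant under bisimulations.

Boja\'nczyk~\cite{Boj} showed that one can decide in exponential time whether a
two-way alternating parity automaton accepts some finite graph; see
also~\cite{BB}. Taking subconcepts and their negations as states, and subdividing
edges to record role names, gives the following form.

\begin{theorem}[\cite{Boj}]\label{thm:boj}
Given a system and $\ALCI$-concepts $C,E$ that may use its names, one can decide
in exponential time whether there is a finite graph in which $C$ holds everywhere
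and $E$ holds somewhere.
\end{theorem}

\section{Weak Separability and Conservative Extensions}

\begin{definition}
Let $\Kmc$ be an $\Lmc$-KB, let $P,N$ be non-empty sets of its individuals, and
let $\Sigma\subseteq\sig(\Kmc)$. Then $(\Kmc,P,N)$ is
\emph{$\Lmc(\Sigma)$-separable} if there is an $\Lmc$-concept $C$ over $\Sigma$
with $\Kmc\models C(a)$ for all $a\in P$ and $\Kmc\not\models C(b)$ for all
$b\in N$.

For $\Lmc$-ontologies $\Omc$ and $\Omc'$, the ontology $\Omc\cup\Omc'$ is a
\emph{conservative extension} of $\Omc$ in $\Lmc$ if every $\Lmc$-concept over
$\Sigma=\sig(\Omc)$ that is satisfiable w.r.t.\ $\Omc$ is satisfiable w.r.t.\
$\Omc\cup\Omc'$.

In the \emph{projective} versions, the concepts may also use \emph{helper names},
that is, concept names that do not occur in the input.
\end{definition}

The signature is always part of the input to the separability problem. Since
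concepts are closed under conjunction, we may assume $N=\{b\}$. We rely on the
following results.

\begin{theorem}[{\cite[Theorems~6 and~7, their proofs, and Lemma~4]{JLPW21}}]
\label{thm:known}
\leavevmode
\begin{enumerate}
\item Projective separability is \TwoExp-complete in $\ALC$ and $\ALCI$. The
lower bound also holds for non-projective separability.
\item Deciding projective conservative extensions in $\ALCO$ is \ThreeExp-hard,
even if $\Omc$ is an $\ALC$-ontology.
\item For each $\Lmc$, projectively and non-projectively, deciding conservative
extensions reduces in polynomial time to the complement of separability.
\end{enumerate}
\end{theorem}

Both problems compare two classes $\Nmc$ and $\Pmc$ of pointed structures. For
separability, $\Nmc$ consists of the models of $\Kmc$ pointed at $b$, and $\Pmc$
of the models of $\Kmc$ pointed at some $a\in P$. For conservative extensions,
$\Nmc$ and $\Pmc$ consist of all pointed models of $\Omc$ and of
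$\Omc\cup\Omc'$, respectively. A \emph{witness concept} is an $\Lmc$-concept over
$\Sigma$ that is true in some member of $\Nmc$ and in no member of $\Pmc$. It
exists iff the KB is separable or, respectively, the extension is not
conservative. \emph{Projective witness concepts} may also use helper names.

\section{Model-Theoretic Criteria}\label{sec:criteria}

Our first criterion uses finite models, and therefore covers $\ALCIO$. A
\emph{lift} of $\Amf,d$ is a member $\Bmf,e$ of $\Pmc$ together with a functional
bisimulation from $\Bmf$ to $\Amf$ that contains $(e,d)$.

\begin{lemma}\label{lem:crit}
\leavevmode
\begin{enumerate}
\item A witness concept exists iff some finite pointed graph is bisimilar to a
member of $\Nmc$ and to no member of $\Pmc$. This graph can be taken from $\Nmc$.
\item A projective witness concept exists iff some finite member of $\Nmc$ has
no lift.
\end{enumerate}
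\end{lemma}

\begin{proof}
A (projective) witness concept is true in some finite member of $\Nmc$. Concepts
are invariant under bisimulations, and helper names can be pulled back along
functional ones. This proves both `only if' directions.

Conversely, suppose that every concept true at $d$ in a finite graph is true in
some member of $\Pmc$. By compactness, an $\omega$-saturated member of $\Pmc$
satisfies all these concepts, and is then bisimilar to $d$. This proves Point~1.
For Point~2, first give each element a helper name of its own, which forces the
bisimulation to be functional.
\end{proof}

We next describe functional bisimulations by types. Let $\Omc_2$ be an
$\ALCIO$-ontology, $M$ a graph over $\Sigma$, and $*$ a new element. An
\emph{annotation} of $M$ assigns a set $Z(x)$ of $\Omc_2$-types to each
$x\in M\cup\{*\}$, subject to the following conditions.
\begin{description}
\item[(A1)] If $t\in Z(x)$ and $x\neq *$, then $t$ agrees with the color of $x$.
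\item[(A2)] For each nominal in $\sub$ there is exactly one pair $(x,t)$ such
that $t\in Z(x)$ and $t$ contains the nominal.
\item[(A3)] If $\exists R.C\in t\in Z(x)$, then $C\in t'$ and $t\leadsto_R t'$
for some $y$ and $t'\in Z(y)$. If $R$ is a $\Sigma$-role, then $y$ must be an
$R$-neighbor of $x$, or $x=y=*$.
\item[(A4)] If $t\in Z(x)$ and $y$ is an $R$-neighbor of $x$ in $M$, then
$t\leadsto_R t'$ for some $t'\in Z(y)$.
\end{description}

\begin{lemma}\label{lem:annot}
There is a functional two-way bisimulation from a model of $\Omc_2$ to $M$ that
maps an element of type $t$ to $x$ iff $M$ has an annotation with $t\in Z(x)$.
\end{lemma}

\begin{proof}
Given the bisimulation $f$, let $Z(x)$ collect the types in $f^{-1}(x)$, and let
$Z(*)$ collect those outside the domain of $f$. Conversely, take the pairs
$(x,t)$ with $t\in Z(x)$ as elements and read unary symbols off $t$. Put an
$R$-edge from $(x,t)$ to $(y,t')$ if $t\leadsto_R t'$ and $x,y$ satisfy the side
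condition in (A3). By induction on concepts, $(x,t)$ has type $t$. The projection
to $M$ is a bisimulation by (A1) and (A4).
\end{proof}

If $M$ is given explicitly and there are $k$ nominals, the existence of such an
annotation is decidable in time $(|M|\cdot 2^{|\sub|})^{O(k+1)}$. One tries all
choices of the pairs in (A2) and deletes the pairs that violate another
condition.

The next lemma is our tool for simulating helper names. It says that, with
inverse roles, a single visible difference suffices to make all elements
definable. Its proof is in Appendix~\ref{app:criteria}.

\begin{lemma}\label{lem:naming}
Let $X_1,X_2$ be finite connected graphs that each have an edge and are not
two-way bisimilar. Let $x_i\in X_i$, let $R$ be a role, and let $n\geq0$. Then
there are
\begin{itemize}
\item disjoint finite connected graphs $\hat X_i\supseteq X_i$,
\item maps $\pi_i\colon\hat X_i\to X_i$ that are bisimulations and are the
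identity on $X_i$, and
\item elements $\hat x_i\in\pi_i^{-1}(x_i)$ at distance more than $n$ from $X_i$,
\end{itemize}
such that adding an $R$-edge from $\hat x_1$ to $\hat x_2$ to
$\hat X_1\cup\hat X_2$ gives a minimal graph~$\hat X$.
\end{lemma}

\section{Undecidability in $\ALCO$}

\begin{theorem}\label{thm:alco}
Non-projective conservative extensions in $\ALCO$ are undecidable, even if $\Omc$
is an $\ALC$-ontology and $\Omc'$ uses a single nominal. Non-projective
$\ALCO$-separability is undecidable as well.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}, it suffices to prove the first statement. We reduce
from the halting problem for two-register machines started with empty
registers~\cite{Minsky}. Let $q_0$ be the initial state. For a non-halting state
$q$ and $z\in\{0,1\}^2$, where $z_k=0$ means that register $k$ is empty, the
machine specifies a next state $q'$ and increments
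$\delta_0,\delta_1\in\{-1,0,1\}$. Here $\delta_k\geq0$ if $z_k=0$.

States serve as concept names, and $S$ marks the start. The role $n$ leads to the
next configuration, and $p_k$ points to an $r$-path whose length is the content
of register $k$. Let $I_{q,z}$ be the conjunction of $q$ and, for $k=0,1$, of
$\exists p_k.\forall r.\bot$ if $z_k=0$ and $\exists p_k.\exists r.\top$
otherwise. The ontology $\Omc$ consists of
\begin{align*}
S&\sqsubseteq q_0\sqcap\forall p_0.\forall r.\bot\sqcap\forall p_1.\forall r.\bot,
&\top&\sqsubseteq\forall n.\neg S,\\
I_{q,z}&\sqsubseteq\exists n.\top\sqcap\forall n.q'\quad(q\text{ non-halting}),
&q&\sqsubseteq\exists p_0.\top\sqcap\exists p_1.\top\quad(\text{all }q),
\end{align*}
and, for $u\in\{p_0,p_1,r\}$,
\[
\top\sqsubseteq\forall u.\Big(\neg S\sqcap\bigsqcap_q\neg q\sqcap
\forall n.\bot\sqcap\forall p_0.\bot\sqcap\forall p_1.\bot\Big).
\]
The ontology $\Omc'$ uses fresh names $c,E,F,G$ to say that there is a defect:
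\begin{align*}
E&\sqsubseteq\{c\}\sqcup\exists r.E,\qquad
F\sqsubseteq\exists r.F\sqcup(\exists r.\{c\}\sqcap\exists r.\exists r.E),\qquad
S\sqsubseteq G,\\
G&\sqsubseteq\exists n.G\sqcup\exists p_0.F\sqcup\exists p_1.F\sqcup
\bigsqcup_{q,z,k}(I_{q,z}\sqcap U_{k,\delta_k}).
\end{align*}
Here $\delta_k$ is the increment specified for $(q,z)$, and
\[
U_{k,\delta}=(\exists p_k.\{c\}\sqcap\exists n.\exists p_k.\exists r^{1+\delta}.E)
\sqcup(\exists n.\exists p_k.\{c\}\sqcap\exists p_k.\exists r^{1-\delta}.E).
\]
The \emph{numeral} $m$ is an element that satisfies no concept name of $\Omc$ and
whose only outgoing edge is an $r$-edge to the numeral $m-1$. The numeral $0$ has
no outgoing edge. If the old and new contents of a register are numerals $m$ and
$m'$, then the two disjuncts of $U_{k,\delta}$ express $m'>m+\delta$ and
$m'<m+\delta$.

Suppose that the machine halts. Its computation, written as an $n$-path with
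pointers into a chain of numerals, is a finite model of $\Omc$. Assume that its
first element is bisimilar to an element of a model $\Bmf$ of $\Omc\cup\Omc'$.
If an element of $E^\Bmf$ is bisimilar to the numeral $m$, then $c^\Bmf$ is
bisimilar to a numeral $\leq m$. Also, $c^\Bmf$ is bisimilar to at most one
numeral. By induction on $m$, no element of $F^\Bmf$ is therefore bisimilar to a
numeral. As all register updates are correct, a backward induction along the
computation shows that no element of $G^\Bmf$ is bisimilar to a configuration.
This contradicts $S\sqsubseteq G$. By Lemma~\ref{lem:crit}, the extension is not
conservative.

Now suppose that the machine does not halt, and let $\Amf,d$ be a finite pointed
model of $\Omc$. We may assume that $\Amf$ is minimal and that all elements are
reachable from $d$ along directed paths. Then $S^\Amf\subseteq\{d\}$, and each
numeral occurs at most once. For every choice of $c$, interpret $E,F,G$ as the
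greatest sets that satisfy the CIs with these left-hand sides. We claim that some
choice also satisfies $S\sqsubseteq G$, so that the extension is conservative by
Lemma~\ref{lem:crit}.

Assume otherwise. Then $d\in S^\Amf$, and no element $x$ that is $n$-reachable
from $d$ is in $G$, for any $c$. In particular, no infinite $n$-path starts at
$d$. Moreover, no element that is $r$-reachable from a $p_k$-successor of such an
$x$ is in $F$, for any $c$. These elements thus have no infinite $r$-paths. By
induction from the leaves, they are numerals: if one of them had two distinct
numerals as successors, choosing the smaller one as $c$ would put it into $F$.

We now construct an $n$-path $d=x_0,x_1,\dots$ such that $x_i$ satisfies the
$i$-th state of the computation and all its $p_k$-successors are the correct
numeral. Given $x_i$, the ontology $\Omc$ provides an $n$-successor with the
correct state. If one of its numerals were wrong, then choosing the old or the
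new numeral as $c$ would put $x_i$ into $U_{k,\delta_k}$, and thus into $G$. The
path is infinite, which is a contradiction.
\end{proof}

\section{The Complexity of $\ALCIO$}\label{sec:alcio}

\begin{theorem}\label{thm:alcio}
In $\ALCIO$, projective separability, projective conservative extensions, and
non-projective conservative extensions are \ThreeExp-complete. Non-projective
separability is \ThreeExp-hard.
\end{theorem}

The lower bounds are proved in Appendix~\ref{app:alcio}, by reduction from
Point~2 of Theorem~\ref{thm:known}. We now prove the upper bounds.

\subsection{Removing the Individuals}

For separability, let $\Omc_2$ be $\Omc$ together with $\{c\}\sqsubseteq A$ and
$\{c\}\sqsubseteq\exists r.\{d\}$ for the facts $A(c)$ and $r(c,d)$ in $\Dmc$. A
\emph{candidate} is a finite model of $\Kmc$. An annotation of its
$\Sigma$-reduct is \emph{rooted} if some type at $b$ contains $\{a\}$ with
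$a\in P$.

For conservative extensions, let $\Omc_2=\Omc\cup\Omc'$. A \emph{candidate} is a
non-empty union of components of a finite model of $\Omc$. An annotation is
\emph{rooted} if $Z(x)\neq\emptyset$ for some $x\neq *$. By (A4), this then holds
throughout the component of $x$.

By Lemmas~\ref{lem:crit} and~\ref{lem:annot}, a projective witness concept exists
iff some candidate has no rooted annotation. For conservative extensions,
contractions of models of $\Omc$ are again models of $\Omc$. A witness concept
thus exists iff some \emph{minimal} candidate has no rooted annotation.

The \emph{hubs} of a candidate are the elements named by an individual of $\Kmc$
or, respectively, $\Omc$. Its \emph{base} consists of the set $H$ of hubs, their
names, their types for $\Kmc$ or $\Omc$, and the edges between them. There are
exponentially many bases, and we treat one at a time. The rest of a candidate is
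described by the graph $X$ on its other elements, in which a fresh concept name
$A_{R,h}$ marks the elements that have the hub $h$ as an $R$-neighbor.

There are $\ALCI$-concepts $C_\forall,E_1,\dots,E_l$ of polynomial size such that
a finite, possibly empty, graph $X$ describes a candidate with the given base iff
$C_\forall$ holds everywhere and each $E_i$ holds somewhere. To obtain them,
replace nominals by $\bot$, and add to every $\exists R.C$ the disjuncts
$A_{R,h}$ with $C$ in the type of $h$. Then $C_\forall$ says that the CIs hold
and that no edge to a hub contradicts the type of that hub. The $E_i$ supply the
existential witnesses that hubs still need.

For conservative extensions, a base may omit some names. We then discard it
unless $\Omc$ is satisfiable with the nominals that it does not omit replaced by
$\bot$. If $H=\emptyset$, we include $\top$ among the $E_i$.

From now on, colors in $X$ refer to the concept names in $\Sigma$ and the
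$A_{R,h}$ with $R$ a $\Sigma$-role. A \emph{token} is a pair $(\eta,t)$ of a
color and an $\Omc_2$-type. It \emph{occurs} at $x\in X$ if $x$ has color $\eta$
and $t\in Z(x)$. It is \emph{nominal} if $t$ contains a nominal. Let $\kappa$ be
the number of tokens plus two.

A \emph{summary} $\sigma$ consists of sets of types $Z(x)$ for $x\in H\cup\{*\}$
and a set $\tok(\sigma)$ of tokens. Every annotation has a summary, in which
$\tok(\sigma)$ collects the tokens that occur. We consider only summaries that
are rooted, satisfy (A2), satisfy (A1) and (A3) on $H\cup\{*\}$, and satisfy (A4)
between hubs. In these conditions, each token $(\eta,t)$ counts as one element of
color $\eta$ that carries $t$. There are double exponentially many summaries.

Fix $\sigma$. A set $S$ of types is \emph{admissible} for $\eta$ if
$\{\eta\}\times S\subseteq\tok(\sigma)$ and an element of color $\eta$ annotated
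with $S$ satisfies (A1), (A3) for roles outside $\Sigma$, and (A4) along its
edges to and from hubs. A union of one or more admissible sets is admissible.

A \emph{demand} of $(\eta,S)$ is a pair $(t,\exists R.C)$ with
$\exists R.C\in t\in S$ and $R$ a $\Sigma$-role, for which no hub provides the
witness required by (A3). It is \emph{met} by $(R,S')$ if $C\in t'$ and
$t\leadsto_R t'$ for some $t'\in S'$.

For $G\subseteq\tok(\sigma)$, a \emph{$(\sigma,G)$-annotation} of $X$ assigns
admissible sets $Z(x)$ to its elements such that
\begin{itemize}
\item all demands are met by neighbors, and (A4) holds along the
$\Sigma$-edges of $X$;
\item every token in $G$ occurs;
\item each nominal token in $G$ occurs only once, and no other nominal token
occurs.
\end{itemize}
The rooted annotations of a candidate are thus exactly the
$(\sigma,\tok(\sigma))$-annotations of $X$. Annotations for the same $\sigma$ and
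disjoint sets $G$ can be united pointwise.

\subsection{A System for Annotations}

Uniqueness of nominal tokens is not invariant under bisimulations. It becomes so
on trees in which every neighbor has many copies, and the following system
describes annotations of such trees. In this subsection, graphs and roles are
restricted to $\Sigma$-roles.

A \emph{state} is a tuple $q=(\sigma,\eta,S,\Delta,G)$ with $S$ admissible for
$\eta$, $\Delta$ a set of demands of $(\eta,S)$, and $G\subseteq\tok(\sigma)$.
Intuitively, $\Delta$ contains the demands left to the children, and $G$ the
tokens to be placed in the subtree. The state is \emph{complete} if $\Delta$
contains all demands. A state $q'=(\sigma,\eta',S',\Delta',G')$ is an
\emph{$R$-child} of $q$ if $\Delta'$ is the set of demands of $(\eta',S')$ that
are not met by $(R^-,S)$. Let $B(q,R)$ be the set of $R$-children with
$G'=\emptyset$ such that every $t\in S$ has some $t'\in S'$ with
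$t\leadsto_R t'$.

A \emph{plan} for $q$ is a set $\Pi$ of at most $|\Delta|+|G|$ pairs $(R,q')$,
with $q'$ an $R$-child of $q$, such that
\begin{itemize}
\item every demand in $\Delta$ is met by one of these pairs, and
\item $G$ is the disjoint union of their token sets and of a set
$G_0\subseteq\{\eta\}\times S$ that contains all nominal tokens in
$\{\eta\}\times S$.
\end{itemize}
Reading $\eta$ as the conjunction of literals that describes the color, we put
\[
Q_q\equiv\eta\sqcap\bigsqcap_R\forall R.\bigsqcup_{q'\in B(q,R)}Q_{q'}
\sqcap\bigsqcup_{\Pi}\ \bigsqcap_{(R,q')\in\Pi}\exists R.Q_{q'}.
\]
The states with $G=\emptyset$ form the first block, and the others the second.
There are double exponentially many states, and plans have exponential size. The
system thus has double exponential size. Let $T_{\sigma,G}$ be the disjunction of
the $Q_q$ over all complete states with summary $\sigma$ and token set $G$.

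\begin{lemma}\label{lem:run}
If $T_{\sigma,G}$ holds somewhere in a finite connected graph $X$, then $X$ has a
$(\sigma,G)$-annotation.
\end{lemma}

\begin{proof}
Unfold the equations into a tree of pairs $(x,q)$, with children for a chosen
plan and for the universal conjuncts. By the least fixpoint semantics, we can do
this so that only finitely many nodes have a non-empty token set. Each token in
$G$ then belongs to the set $G_0$ of exactly one node, and the sets $G_0$ contain
no other tokens.

Let $Z(x)$ be the union of the sets $S$ at the nodes over $x$. The universal
conjuncts ensure that every $x$ is visited and that (A4) holds. Each demand of a
node is met by its parent or a child. A nominal token can occur only at a node
that has it in $G_0$.
\end{proof}

The converse holds on graphs that look like trees, and we need a version that
tolerates a few irregularities. Let $\Cmc$ be the closure under subconcepts and
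single negation of the concepts in the system, the $T_{\sigma,G}$, the color
names, and the $\exists R.\top$. For conservative extensions, we also include
$C_\forall$ and the $E_i$. The \emph{label} of an element of a finite graph is
the set of concepts in $\Cmc$ that it satisfies.

A \emph{host} over a finite graph $X$ is a graph $Y$ in which each element $y$
is assigned a label $\lambda(y)$ and some edges are declared \emph{optional},
subject to the following conditions.
\begin{description}
\item[(H1)] The label $\lambda(y)$ agrees with the color of $y$. If $y'$ is an
$R$-neighbor of $y$, $C\in\lambda(y')$, and $\exists R.C\in\Cmc$, then
$\exists R.C\in\lambda(y)$.
\item[(H2)] If $\exists R.C\in\lambda(y)$, then non-optional edges lead from $y$
to at least $\kappa$ $R$-neighbors with $C$ in their label.
\item[(H3)] There is a label-preserving partial map $p$ to $X$ for which all but
finitely many $y$ are \emph{regular}. This means that no edge at $y$ is optional,
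$p$ is defined on $y$ and its neighbors, and $p$ satisfies the conditions of a
$\kappa$-fold cover at $y$.
\end{description}
Annotations of hosts need not satisfy (A4) along optional edges. The following is
proved in Appendix~\ref{app:alcio}.

\begin{lemma}\label{lem:host}
For every finite graph $X$ and every $m$ there is a $g$ with the following
property. Let $Y$ be a host over $X$ with at most $m$ irregular elements and
girth more than $g$, and assume that $Y$ has a $(\sigma,G)$-annotation. Then $G$
is a disjoint union of sets $G'$ such that each $T_{\sigma,G'}$ belongs to some
label in $Y$. If $G=\emptyset$, then $T_{\sigma,\emptyset}$ belongs to all labels
in $Y$.
\end{lemma}

\subsection{The Projective Case}

We claim that some candidate with the given base has no rooted annotation iff the
graph $X$ of some such candidate violates the following condition.
\begin{description}
\item[$(\dagger)$] There is a $\sigma$ such that $T_{\sigma,\emptyset}$ holds
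everywhere in $X$, and $\tok(\sigma)$ is a disjoint union of sets $G$ for which
$T_{\sigma,G}$ holds somewhere in $X$.
\end{description}
If $X$ satisfies $(\dagger)$, then uniting the annotations from
Lemma~\ref{lem:run} gives a rooted annotation. Assume that $X$ violates
$(\dagger)$. Take $\kappa$ disjoint copies of a finite $\kappa$-fold cover of $X$
of large girth. They again describe a candidate, and the $\Sigma$-reduct of each
copy is a host without irregular elements. Suppose that this candidate has a
rooted annotation, with summary $\sigma$. Assign each token in $\tok(\sigma)$ to
one copy in which it occurs. Some copy receives no token. Applying
Lemma~\ref{lem:host} to each copy gives $(\dagger)$, a contradiction.

Being a candidate and violating $(\dagger)$ is a Boolean combination of double
exponentially many statements of the form `$E$ holds somewhere'. We go through
all truth assignments to these statements. An assignment is realized iff each
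true statement holds in some finite graph in which all false ones fail, since we
can take the disjoint union of these graphs. Theorem~\ref{thm:boj} decides this
in triple exponential time. This proves both projective upper bounds.

\subsection{Non-Projective Conservative Extensions}

We now need a minimal candidate. Every hub carries a name in
$\Sigma=\sig(\Omc)$, so a candidate is minimal iff its graph $X$ is.

Let $F$ be a set of pairs $(\sigma,G)$. A finite connected graph is \emph{safe}
if $C_\forall$ holds everywhere in it and no $T_{\sigma,G}$ with
$(\sigma,G)\in F$ holds anywhere. Let $W$ be the graph whose elements are the
labels realized in safe graphs. It has an $R$-edge from $\lambda$ to $\mu$ if
some safe graph has an $R$-edge between elements with these labels.

A component $W_0$ of $W$ is \emph{rigid} if, whenever $\mu$ is an $R$-neighbor of
$\lambda$ in $W_0$, every element with label $\lambda$ in a safe graph has an
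$R$-neighbor with label $\mu$. Otherwise, $W_0$ is \emph{flexible}. We compute
$W$ and its rigid components by triple exponentially many applications of
Theorem~\ref{thm:boj}. If $W_0$ is rigid, then the label map of any safe graph
with labels in $W_0$ is a bisimulation onto $W_0$. Hence $W_0$ is safe, each of
its elements is its own label, and $W_0$ is minimal.

\begin{lemma}\label{lem:flex}
For each label $\lambda$ in a flexible component, there are arbitrarily large
finite, connected, minimal graphs $\hat Y$ with the following properties.
\begin{enumerate}
\item $C_\forall$ holds everywhere, and each $E_i\in\lambda$ holds somewhere.
\item If $\hat Y$ has a $(\sigma,G)$-annotation, then $G$ is a disjoint union of
sets $G'$ with $(\sigma,G')\notin F$. If $G=\emptyset$, then
$T_{\sigma,\emptyset}\in\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be the component of $\lambda$, and let $X_1$ be a minimal safe graph
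that realizes $\lambda$. We first find a graph $V$ that shares a label with $X_1$
but is not bisimilar to it, and that is either safe or equal to $W_0$.

Suppose that there is no safe such graph. Then the labels of $X_1$ are closed
under the edges of $W$. So $X_1$ realizes all labels in $W_0$, and every safe
graph with labels in $W_0$ is bisimilar to $X_1$. If $W_0$ were also bisimilar to
$X_1$, minimality would give $|X_1|\leq|W_0|$, and $X_1$ would realize each label
exactly once. It would then realize all edges of $W_0$, and $W_0$ would be rigid.
Thus $V=W_0$ is as required.

Let $v\in V$ carry a label of $X_1$. Choose $D\geq1$ such that $v$ is not
$D$-bisimilar to any element of $X_1$. Unravel $V$ from $v$ into a tree of depth
$D$, giving each inner node $\kappa$ children for each $R$ and each $R$-neighbor.
For every leaf, fix a safe graph that realizes its label. Take a separate finite
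connected $\kappa$-fold cover of that graph, and identify the leaf with one of
its elements of the same label. Call the result $Y_2$. Let $Y_1$ be a finite
connected $\kappa$-fold cover of $X_1$. The root of $Y_2$ is $D$-bisimilar to
$v$, so $Y_1$ and $Y_2$ are not bisimilar. Both have edges, because $W_0$ does
and labels record the concepts $\exists R.\top$.

Choose $y_1\in Y_1$ with the label of $v$, and an $R$-child $y_2$ of the root of
$Y_2$. Let $Y$ be $Y_1\cup Y_2$ with an optional $R$-edge from $y_1$ to $y_2$.
This is a host over the disjoint union of $X_1$ and the safe graphs chosen for
the leaves. Only $y_1$ and the tree nodes are irregular, and their number does
not depend on the covers. All cycles lie within covers. We can therefore choose
the covers so that Lemma~\ref{lem:host} applies to $Y$.

Apply Lemma~\ref{lem:naming} to $Y_1,Y_2,y_1,y_2,R$ and a large $n$. This gives a
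minimal graph $\hat Y$ and a map $\pi=\pi_1\cup\pi_2$ onto $Y$. By (H1), (H2),
and induction, a concept in $\Cmc$ without the names $Q_q$ holds at $u\in\hat Y$
iff it belongs to $\lambda(\pi(u))$. This proves Point~1. A
$(\sigma,G)$-annotation $Z$ of $\hat Y$ yields one of the host $Y$, namely
$y\mapsto\bigcup_{\pi(u)=y}Z(u)$. All labels of $Y$ belong to $W$, so Point~2
follows from Lemma~\ref{lem:host}.
\end{proof}

The algorithm goes through all bases, all sets $F$, and all sets $\Lambda$ of at
most $l+(\kappa+1)\nu$ labels from $W$, where $\nu$ is the number of summaries.
Let $X_0$ be the union of the rigid components that meet $\Lambda$, and let
$\Lambda_f$ be the set of labels from $\Lambda$ in flexible components. The
algorithm reports that there is a witness concept if, for some choice, the
following two conditions hold.
\begin{description}
\item[(C1)] Each $E_i$ belongs to a label in $\Lambda$.
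\item[(C2)] There is no $\sigma$ such that $T_{\sigma,\emptyset}$ belongs to all
labels in $\Lambda_f$ and $\tok(\sigma)$ is a disjoint union
$G_0\cup\dots\cup G_j$, where $X_0$ has a $(\sigma,G_0)$-annotation and
$(\sigma,G_i)\notin F$ for $i\geq1$.
\end{description}
The number of choices and the size of $X_0$ are triple exponential. Annotations
of $X_0$ are found as described after Lemma~\ref{lem:annot}. The algorithm thus
runs in triple exponential time.

For soundness, assume (C1) and (C2). For each $\lambda\in\Lambda_f$, add to $X_0$
$\kappa$ graphs from Lemma~\ref{lem:flex}. Choose all of them with distinct sizes
greater than $|W|$. Bisimilar minimal connected graphs are isomorphic, so the
result is minimal. By (C1), it describes a candidate. Suppose that this candidate
has a rooted annotation, with summary $\sigma$. Assign each token in
$\tok(\sigma)$ to a component in which it occurs. For each
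$\lambda\in\Lambda_f$, one of its $\kappa$ graphs receives no token. Point~2 of
Lemma~\ref{lem:flex} now contradicts (C2).

For completeness, let $X$ describe a minimal candidate without rooted
annotations. Let $F$ contain the pairs $(\sigma,G)$ for which $T_{\sigma,G}$
holds nowhere in $X$. All components of $X$ are safe, and we call them rigid or
flexible according to their labels. By minimality, the rigid ones are isomorphic
to distinct components of $W$. Put into $\Lambda$ a label from $X$ that contains
$E_i$, for each $i$. For each $\sigma$, also put into $\Lambda$
\begin{itemize}
\item a label from a flexible component of $X$ that does not contain
$T_{\sigma,\emptyset}$, if there is one;
\item one label from each of $\kappa$ rigid components of $X$ that have no
$(\sigma,\emptyset)$-annotation, or from all of them if there are fewer.
\end{itemize}
Then (C1) holds. Suppose that $\sigma$ violates (C2). By Lemma~\ref{lem:run},
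every flexible component of $X$ has a $(\sigma,\emptyset)$-annotation. In the
$(\sigma,G_0)$-annotation of $X_0$, fewer than $\kappa$ components contain a
nominal token, and on the others it is a $(\sigma,\emptyset)$-annotation. By the
choice of $\Lambda$, every rigid component of $X$ outside $X_0$ thus has a
$(\sigma,\emptyset)$-annotation. For $i\geq1$, some component of $X$ has a
$(\sigma,G_i)$-annotation, again by Lemma~\ref{lem:run}. The union of all these
annotations is a rooted annotation of the candidate, a contradiction. This
finishes the proof of the upper bounds in Theorem~\ref{thm:alcio}.

\section{The Complexity of Non-Projective Separability in $\ALC$ and $\ALCI$}
\label{sec:alc}

\begin{theorem}\label{thm:alci}
Non-projective separability is \TwoExp-complete in $\ALC$ and in $\ALCI$.
\end{theorem}

The lower bounds are part of Theorem~\ref{thm:known}. For the upper bounds, we
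may assume that $\Sigma$ contains no individual names. In this section and in
Appendix~\ref{app:alc}, we consider only types that are realized in models
of~$\Omc$.

We start with $\ALCI$. Let $W$ be the model of $\Omc$ whose elements are the
types and whose edges are given by $\leadsto_R$. Call a type $t$ \emph{flexible}
if some finite model of $\Omc$ has an element of type $t$ that is bisimilar to no
element of $W$. Non-bisimilarity to the elements of $W$ is defined by a least
fixpoint system of exponential size. By Theorem~\ref{thm:boj}, flexibility is
thus decidable in double exponential time.

\begin{lemma}\label{lem:alci}
In $\ALCI$, a witness concept exists iff one of the following holds.
\begin{enumerate}
\item Some element of $W$ is bisimilar to a member of $\Nmc$ and to no member of
$\Pmc$.
\item Some projective witness concept is true at $b$ in a model of $\Kmc$ in
which $b$ has a flexible type.
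\end{enumerate}
\end{lemma}

\begin{proof}
A witness concept is true at $b$ in a finite model of $\Kmc$. If the type of $b$
in this model is flexible, then Point~2 holds. Otherwise, Point~1 holds.
Conversely, Point~1 suffices by Lemma~\ref{lem:crit}.

Assume that Point~2 holds for a concept $C$ of depth $n$, a model $\Amf$, which
we may take to be finite, and a type $t$. Let $X_1$ be the component of $b$ in
the $\Sigma$-reduct of $\Amf$. As $t$ is flexible, some finite model $\Amf_2$ of
$\Omc$ has an element $x$ of type $t$ whose $\Sigma$-component $X_2$ is not
bisimilar to $X_1$. Indeed, either $W$ or the model that shows flexibility will
do. Flexibility also implies that $\exists R.\top\in t$ for some $\Sigma$-role
$R$. Let $x_2$ be an $R$-neighbor of $x$, and apply Lemma~\ref{lem:naming} with
$x_1=b^\Amf$.

In the disjoint union of $\Amf$ and $\Amf_2$, replace $X_1\cup X_2$ by $\hat X$.
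Extend $\pi_1\cup\pi_2$ by the identity, and pull back all concept and role names
outside $\Sigma$ along this map. The new edge respects $\leadsto_R$, so every
element has the type of its image. We thus obtain a model of $\Kmc$. The new edge
is at distance more than $n$ from $b$, so $C$ still holds at $b$.

As $\hat X$ is finite and minimal, the extension of each helper name in $\hat X$
is defined by an $\ALCI$-concept over $\Sigma$. Substitute these concepts into
$C$. The result is true at $b$. It is false in all members of $\Pmc$, because
this class is closed under reinterpreting helper names.
\end{proof}

Point~1 is decidable in double exponential time by applying
Lemma~\ref{lem:annot} to the contraction of the $\Sigma$-reduct of $W$. For
Point~2 and a flexible $t$, add to $\Kmc$ a disjoint copy of $\Dmc$, with $b'$
the copy of $b$. Also add $A_t(b')$ and $A_t\sqsubseteq\bigsqcap t$, for a fresh
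$A_t$. Skip $t$ if the resulting KB is unsatisfiable. Otherwise, since models of
$\Omc$ are closed under disjoint unions, Point~2 holds for $t$ iff $P$ and
$\{b'\}$ are projectively separable in the new KB. This is decidable in double
exponential time by Theorem~\ref{thm:known}.

Lemma~\ref{lem:naming} has no counterpart for $\ALC$, as Theorem~\ref{thm:alco}
suggests. In an $\ALC$-KB, however, only the database can force two elements to
be bisimilar, and only close to the example. We therefore enumerate an
exponentially large top part of the graph in Lemma~\ref{lem:crit}. Where it
continues with few possible bisimilarity classes, these are listed explicitly.
Where there are many, we choose one at random. The details are in
Appendix~\ref{app:alc}.

\section{Discussion}

The table summarizes the complexity of both problems. Entries in boldface are
proved in this paper. The others are from~\cite{GLW,LWW,JLPW21}.

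\begin{center}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{Conservative extensions}&\multicolumn{2}{c|}{Weak separability}\\
&projective&non-projective&projective&non-projective\\
\hline
$\ALC$&2Exp&2Exp&2Exp&\textbf{2Exp}\\
$\ALCI$&2Exp&2Exp&2Exp&\textbf{2Exp}\\
$\ALCO$&3Exp&\textbf{undecidable}&3Exp&\textbf{undecidable}\\
$\ALCIO$&\textbf{3Exp}&\textbf{3Exp}&\textbf{3Exp}&\textbf{3Exp-hard}\\
\hline
\end{tabular}
\end{center}

We do not know whether non-projective separability in $\ALCIO$ is decidable. Our
procedure for conservative extensions uses that every hub has a name in $\Sigma$.
In a KB, a hub whose name is outside $\Sigma$ may be bisimilar to an unnamed
element, and minimality can then no longer be checked after removing the hubs.
Theorem~\ref{thm:alci} also covers $\ALC$ with the full signature, another case
left open in~\cite{JLPW21}, but we do not claim that the bound is optimal there.

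\appendix

\section{Proofs for Section~\ref{sec:criteria}}\label{app:criteria}

\begin{proof}[Proof of Lemma~\ref{lem:naming}]
We construct $\hat X_1$. The graph $\hat X_2$ is constructed in the same way,
with the same large number $L$.

Let $p\colon Y\to X_1$ be a finite, connected, bipartite $2$-fold cover of girth
more than $4$. Every element of $Y$ has at least two neighbors, and two distinct
elements have at most one common neighbor. Call the two sides of $Y$ even and
odd, in such a way that some $y_0\in p^{-1}(x_1)$ is even.

The \emph{chain} consists of the pairs $(y,j)$ with $0\leq j\leq L$ and $j$ of
the same parity as $y$. The pair $(y,j)$ has \emph{level} $j$ and the color of
$y$. Its $R'$-neighbors are the pairs $(y',j\pm1)$ with $y'$ an $R'$-neighbor of
$y$. For $j$ of the same parity as $y$, to \emph{attach} an element as $y$ at
level $j$ means to give it level $j$, the color of $y$, and the $R'$-neighbors
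$(y',j-1)$ for all $R'$-neighbors $y'$ of $y$.

For each $y\in Y$, attach a new element $z_y$ as $y$. Attach each $x\in X_1$ as
some $y\in p^{-1}(x)$, keeping the edges of $X_1$. The elements of $X_1$ use two
consecutive levels, and each $z_y$ uses a level that no other attached element
has. All these levels lie between $L/3$ and $2L/3$. This defines $\hat X_1$. Let
$\hat x_1=(y_0,0)$, and let $\pi_1$ map $(y,j)$ and the elements attached as $y$
to $p(y)$. Then $\pi_1$ is a bisimulation. Edges change the level by at most one,
so $\hat x_1$ is at distance at least $L/3$ from $X_1$.

Call a subset of $\hat X$ \emph{invariant} if it is a union of bisimilarity
classes. Invariant sets are closed under Boolean operations and under taking the
set of neighbors. By symmetry, it suffices to show that every singleton in
$\hat X_1$ is invariant.

\emph{Step 1: high levels are invariant.} Choose $D$ such that no element of
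$X_1$ is $D$-bisimilar to one of $X_2$. Let $\Omega$ be the invariant set of
elements of $\hat X$ that are $D$-bisimilar to no element of $X_1$. An element of
level at least $D$ is $D$-bisimilar to its image under $\pi_1$ or $\pi_2$. Among
such elements, $\Omega$ thus contains all of those in $\hat X_2$ and none of
those in $\hat X_1$.

Let $\delta(v)$ be the distance from $v$ to $\Omega$. Consider $v\in\hat X_1$ of
level $j>D+\mathrm{diam}(Y)$. Its distance to any element of $\hat X_1$ of level
$j'<D$ is exactly $j-j'$, since a walk in $Y$ can be padded by going back and
forth. Every path from $v$ to $\hat X_2$ passes through $\hat x_1$. Hence
$\delta(v)=j+c$, where $c$ does not depend on $v$ and $|c|\leq D+1$. On all other
elements of $\hat X$, the function $\delta$ is bounded independently of $L$. For
large $L$, each level $j\geq L/4$ of $\hat X_1$ therefore equals
$\delta^{-1}(j+c)$ and is invariant.

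\emph{Step 2: attached elements.} Among the elements of $\hat X_1$ with levels
between $L/3$ and $2L/3$, the attached ones are exactly those from which no path
of length two ascends by two levels. They thus form an invariant set, and each
$\{z_y\}$ is invariant.

\emph{Step 3: singletons.} Suppose that $\{v\}$ is invariant, where $v$ is $z_y$
or $(y,j)$ and has level $j\geq L/4+2$. Then $(y,j-2)$ is the only chain element
of level $j-2$ all of whose chain neighbors of level $j-1$ are adjacent to $v$.
So $\{(y,j-2)\}$ is invariant. Descending from every $z_y$, we find two
consecutive levels on which all chain elements form invariant singletons.

This property spreads to the whole chain. Indeed, let $y',y''$ be distinct
neighbors of $y$. The only common neighbors of $(y',j)$ and $(y'',j)$ are
$(y,j-1)$, $(y,j+1)$, and attached elements. So if the singletons on level $j$
and on one adjacent level are invariant, then so are those on the other adjacent
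level. Finally, each $x\in X_1$ is distinguished from the other attached elements
by its neighbors in the chain.
\end{proof}

\section{Proofs for Section~\ref{sec:alcio}}\label{app:alcio}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
First let $Y$ be acyclic, and possibly infinite. Let $Z$ be a
$(\sigma,G)$-annotation of $Y$. Assign each token in $G$ to one element where it
occurs, and choose an arbitrary root in each component. For $y\in Y$, let $q_y$
be the state that consists of $\sigma$, the color of $y$, the set $Z(y)$, the
demands not met by the parent of $y$, and the tokens assigned within the subtree
of $y$. We claim that $Q_{q_y}\in\lambda(y)$ for all $y$.

Each demand in $q_y$ is met by a child of $y$. One such child for each demand,
together with the children whose subtrees have been assigned tokens, gives a plan
for $q_y$.

Call $y$ \emph{plain} if its subtree consists of regular elements and has been
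assigned no token. Children of plain elements are plain. If $y$ is plain, every
$R$-neighbor of $p(y)$ has a child $y'$ of $y$ above it, since $\kappa\geq2$. By
(A4), $q_{y'}\in B(q_y,R)$. The pairs $(p(y),q_y)$ with $y$ plain thus form a
post-fixpoint of the first block in $X$. As $p$ preserves labels, the claim holds
for plain elements.

Only finitely many elements are not plain, and we treat them from the bottom up.
Assume the claim for the children of $y$. By (H1), $\lambda(y)$ contains the
color conjunct of the equation for $q_y$, as well as the disjunct for the above
plan. Suppose that it lacks the universal conjunct for $R$. By (H2), non-optional
edges lead to $\kappa$ $R$-neighbors of $y$ whose labels contain no $Q_{q'}$ with
$q'\in B(q_y,R)$. By the choice of $\kappa$, one of them is a child $y'$ whose
subtree has been assigned no token. But then $q_{y'}\in B(q_y,R)$ and
$Q_{q_{y'}}\in\lambda(y')$, a contradiction. Labels respect the equations, so the
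claim follows.

The state at a root is complete. The label of each root thus contains
$T_{\sigma,G'}$, where $G'$ is the set of tokens assigned to its component. As
the roots were arbitrary, the conclusion of the lemma holds for acyclic hosts.

Now assume that no $g$ works. There are finitely many choices for $\sigma$, $G$,
and the set of labels used in $Y$, and these determine whether the conclusion
holds. One choice therefore has counterexamples of arbitrarily large girth. Being
a host over $X$ with at most $m$ irregular elements, exactly these labels, and a
$(\sigma,G)$-annotation is expressed by a first-order sentence, using extra
predicates for $\lambda$, $p$, $Z$, and the optional edges. By compactness, there
is an acyclic counterexample, which is impossible.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:alcio}]
Let $\Omc$ be an $\ALC$-ontology, $\Omc'$ an $\ALCO$-ontology, and
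$\Sigma=\sig(\Omc)$. We construct $\ALCIO$-ontologies
$\Omc_a\subseteq\Omc_b$ in polynomial time, with the following properties.
\begin{enumerate}
\item[(i)] If $\Omc\cup\Omc'$ is a projective conservative extension of $\Omc$ in
$\ALCO$, then $\Omc_b$ is a projective conservative extension of $\Omc_a$ in
$\ALCIO$.
\item[(ii)] Otherwise, $\Omc_b$ is not even a non-projective conservative
extension of $\Omc_a$.
\end{enumerate}
All lower bounds then follow from Points~2 and~3 of Theorem~\ref{thm:known}.

Take fresh concept names $V,G$, role names $s,s',p$, a role name $r'$ for each
role name $r\in\Sigma$, and an individual name $o$. The ontology $\Omc_a$
contains $V\sqcap C\sqsubseteq D$ for all $C\sqsubseteq D$ in $\Omc$, the CIs
$V\sqsubseteq\forall r.V$ for $r\in\Sigma$, and
\[
\{o\}\sqsubseteq\neg V,\qquad\exists s.\top\sqsubseteq\{o\},\qquad
\top\sqsubseteq\forall s.V,\qquad\exists p.\top\sqsubseteq\top.
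\]
Let $\Omc''$ be obtained from $\Omc\cup\Omc'$ by introducing fresh concept names
for subconcepts, so that no quantifiers are nested. For a concept $C$ in
$\Omc''$, let $C'$ result from replacing each $\exists r.D$ with $r\in\Sigma$ by
$(V\sqcap\exists r.D)\sqcup(\neg V\sqcap\exists r'.D)$. The ontology $\Omc_b$
extends $\Omc_a$ by
\begin{itemize}
\item $G\sqcap C'\sqsubseteq D'$ for all $C\sqsubseteq D$ in $\Omc''$;
\item $G\sqsubseteq\forall u.G$ for all role names $u$ in $\Omc''$ and all
$u=r'$;
\item $\exists s.\top\sqsubseteq\exists s.G\sqcap
\bigsqcap_c\exists s'.(\{c\}\sqcap G)$, where $c$ ranges over the individual
names in $\Omc'$.
\end{itemize}

For (i), let $\Amf$ be a finite model of $\Omc_a$. We find a lift of $\Amf$ at
every point. If $o$ has no $s$-successor, take $\Amf$ itself with $G$ empty.
Otherwise, let $x$ be an $s$-successor of $o$. The restriction of $\Amf$ to $V$
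is a model of $\Omc$ that contains $x$. By Lemma~\ref{lem:crit}, there are a
model $\Bmf_0$ of $\Omc''$ and a functional one-way $\Sigma$-bisimulation $f$
from $\Bmf_0$ to this restriction, with $x$ in its range.

Take the disjoint union of $\Bmf_0$ and the $\sig(\Omc_a)$-reduct of $\Amf$. Make
$G$ true exactly on $\Bmf_0$. Within $\Bmf_0$, make $V$ true exactly on the
domain of $f$, and for $r\in\Sigma$ rename to $r'$ the $r$-edges that start
outside this domain. For each $y$ in the domain of $f$, copy to $y$ all edges of
$\Amf$ that enter $f(y)$ and all $p$-edges that leave $f(y)$, keeping their other
endpoint in $\Amf$. Finally, add $s'$-edges from $o$ to the named elements of
$\Bmf_0$.

The union of $f$ and the identity on $\Amf$ is a functional two-way
$\sig(\Omc_a)$-bisimulation onto $\Amf$. Hence $\Omc_a$ holds on its domain. It
holds trivially at the other elements, which lie outside $V$ and have no
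$\sig(\Omc_a)$-edges. The remaining CIs of $\Omc_b$ hold by construction.

For (ii), let $C$ be a projective witness concept for $\Omc$ and $\Omc'$, with
helper names $A_1,\dots,A_m$. Obtain $C^*$ by replacing each $A_i$ with
$A_i^*=\exists p^i.\forall p.\bot$. We claim that
$E=\exists s.\top\sqcap\forall s.C^*$ is a witness concept for $\Omc_a$ and
$\Omc_b$.

Take a model of $\Omc$ in which $C$ holds at $d$, and make $V$ true on it. Add
$o$ with an $s$-edge to $d$, a $p$-path $e_m,\dots,e_1$ of new elements, and
$p$-edges from the elements of $A_i$ to $e_i$. This is a model of $\Omc_a$ in
which $o$ satisfies $E$.

Now assume that $E$ is satisfied in a model of $\Omc_b$. Then some
$x\in V\sqcap G$ satisfies $C^*$, and all individuals of $\Omc'$ are in $G$.
Restrict the model to $G$. Interpret $r\in\Sigma$ by the $r$-edges that start in
$V$ and the $r'$-edges that start outside $V$. Interpret $A_i$ by the former
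extension of $A_i^*$. This gives a model of $\Omc''$. Since $V\sqcap G$ is closed
under $\Sigma$-successors, $C$ holds at $x$ in it, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:alc}}\label{app:alc}

We prove the upper bound for $\ALC$ in Theorem~\ref{thm:alci}. Bisimulations are
now one-way, paths are directed, and graphs are over $\Sigma$. Let $n$ be the
number of individuals in $\Dmc$. For a type $t$, let $\eta_t$ describe its color.
Consider the greatest fixpoint system
\[
Q_t\equiv\eta_t\sqcap\bigsqcap_{r\in\Sigma}\Big(
\forall r.\bigsqcup_{t\leadsto_r t'}Q_{t'}\sqcap
\bigsqcap_{\exists r.C\in t}\exists r.\bigsqcup_{t\leadsto_r t',\,C\in t'}Q_{t'}\Big).
\]
As in Lemma~\ref{lem:annot}, $Q_t$ holds at $x$ iff $x$ is bisimilar to an
element of type $t$ in a model of $\Omc$. \emph{Labels} now record the truth of
the subconcepts of this system. Let $w$ be the number of existential restrictions
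among these, where $\forall$ abbreviates $\neg\exists\neg$. It is at most
exponential.

An individual $c$ \emph{fits} an element $x$ of a graph $M$ if there are types
$t_d$ for all individuals $d$ in $\Dmc$, and a map $g$ from the individuals
reachable from $c$ by $\Sigma$-facts to $M$, such that
\begin{itemize}
\item $A\in t_d$ for all $A(d)\in\Dmc$, and $t_d\leadsto_r t_e$ for all
$r(d,e)\in\Dmc$;
\item $g(c)=x$, $g$ preserves $\Sigma$-edges, and $Q_{t_d}$ holds at $g(d)$
whenever $g(d)$ is defined.
\end{itemize}
If $M$ is minimal, then $c$ fits $x$ iff $x$ is bisimilar to $c$ in some model of
$\Kmc$. For `if', the bisimulation is functional and provides $g$. For `only if',
take disjoint models of $\Omc$ that realize the $t_d$, at elements bisimilar to
$g(d)$ where this is defined, and add the edges of $\Dmc$.

Put $s=2n(w+3)^{2n}$ and $\theta=s^2+1$. A label that is realized in a finite
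graph is \emph{small} if it is realized by fewer than $\theta$ pairwise
non-bisimilar finite pointed graphs, and \emph{large} otherwise.

\begin{lemma}\label{lem:small}
The bisimilarity classes with small labels are closed under successors. The
minimal graph $\Smf$ that they form is computable in double exponential time.
\end{lemma}

\begin{proof}
The realized labels are computed using Theorem~\ref{thm:boj}. Say that $\lambda$
\emph{allows} $(r,\mu)$ if $\lambda$ contains every subconcept $\exists r.C$ with
$C\in\mu$. A fresh root with the color of $\lambda$ has label $\lambda$ iff all
its successors are allowed and they witness all existential restrictions in
$\lambda$.

Let $E_k(\lambda)$ be the set of $k$-bisimilarity classes with label $\lambda$,
where labels count as colors. Then $E_0(\lambda)$ is a singleton. The set
$E_{k+1}(\lambda)$ corresponds to the sets of pairs $(r,e)$, with $e\in E_k(\mu)$
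and $(r,\mu)$ allowed, that witness all existential restrictions in $\lambda$.
The number $|E_k(\lambda)|$ is non-decreasing in $k$, and its supremum is the
number of bisimilarity classes with label $\lambda$. If $\lambda$ allows
$(r,\mu)$, then $|E_{k+1}(\lambda)|\geq|E_k(\mu)|$: choose one class for each
allowed pair and vary the choice for $(r,\mu)$. This proves closure under
successors.

For $k=0,1,\dots$, we list each $E_k(\lambda)$ as long as it has fewer than
$\theta$ elements, and declare $\lambda$ large otherwise. If $\lambda$ allows a
label that has been declared large, it is large too. If not, then
$E_{k+1}(\lambda)$ is an upward closed family of subsets of an explicitly given
set. Up to $\theta$ of its members can be listed in polynomial time, by starting
from the full set and deleting elements.

Suppose that in some round no list grows and no label is declared large. Then the
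projections $E_{k+1}(\mu)\to E_k(\mu)$ are bijective for all remaining labels,
and these allow only remaining labels. So nothing changes afterwards, and the
lists describe $\Smf$. The number of rounds is at most $\theta$ times the number
of labels.
\end{proof}

A \emph{sketch} is a pointed graph that extends $\Smf$ by at most $s$ new
elements, each assigned a large label. Some new elements are \emph{variables} and
have no successors. The other new elements have at most $s$ successors each, and
no edges are added that start in $\Smf$. We require the following.
\begin{description}
\item[(S1)] The assigned labels are the true ones when each variable is replaced
by a finite pointed graph with its label.
\item[(S2)] The sketch is minimal when labels count as colors and each variable
has a color of its own.
\item[(S3)] No path of length less than $n$ leads from the root to a variable.
\item[(S4)] With the assigned labels, $b$ fits the root and no $a\in P$ does.
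\end{description}
Condition (S1) does not depend on the chosen replacements, and it is checked by
computing a greatest fixpoint. There are double exponentially many graphs of this
form, and each can be checked in double exponential time. It remains to prove the
following.

\begin{lemma}
In $\ALC$, a witness concept exists iff there is a sketch.
\end{lemma}

\begin{proof}
`If'. For each variable, fix $\theta$ pairwise non-bisimilar finite pointed
graphs with its label. Substitute one of them, chosen uniformly and
independently.

Let $v$ be a variable and $u\neq v$ a new element, and fix the values of all
other variables. We claim that at most one value of $v$ makes $v$ and $u$
bisimilar. This is clear if $u$ is a variable. Otherwise, let $\tau$ and $\tau'$
be two such values. If they are $k$-bisimilar, then the two resulting versions of
$u$ are $(k+1)$-bisimilar, and hence so are $\tau$ and $\tau'$. By induction,
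$\tau$ and $\tau'$ are bisimilar, and thus equal.

As $\theta>s^2$, some substitution therefore makes no variable bisimilar to
another new element. No variable is bisimilar to an element of $\Smf$ either,
since the labels differ. On the sketch, bisimilarity is then a bisimulation of
the kind considered in (S2), and so it is the identity. The sketch thus embeds
into the contraction of the resulting graph, and elements other than variables
gain no successors. The map $g$ of a fit only reaches elements at distance less
than $n$ from the root. By (S3), Condition (S4) therefore holds in the
contraction, and Lemma~\ref{lem:crit} applies.

`Only if'. By Lemma~\ref{lem:crit}, there is a finite minimal graph $M$ with a
root that is fitted by $b$, through a map $g$, and by no $a\in P$. We identify
the elements of $M$ that have small labels with elements of $\Smf$. The
\emph{height} $\hgt(x)$ is the supremum of the number of elements on paths that
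start at $x$ and have only large labels. It is $0$ if the label of $x$ is small.
For each $x$ with a large label, \emph{select} one witnessing successor for each
existential restriction in its label, and one successor of maximal height if it
has successors.

The sketch consists of \emph{copies} of elements of $M$, each with a depth, and
of \emph{shared} elements of $M$. Each $x$ in the range of $g$ gets a copy of
depth $0$ if $\hgt(x)>n$, and is shared otherwise. The edges of $M$ within the
range of $g$ are kept. Now consider a copy of $x$ of depth $i<n$ and a selected
$r$-successor $y$ of $x$. If $\hgt(y)>n-i-1$, the copy gets as an $r$-successor a
fresh copy of $y$ of depth $i+1$. Otherwise, it gets an $r$-edge to $y$, and $y$
is shared. The copies of depth $n$ are the variables.

All shared elements have height at most $n$. For $k=n,\dots,1$, let $U_k$ be the
set of shared elements of height $k$, and share their selected successors. In
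addition, share fewer than $|U_k|$ further successors, so that any two elements
of $U_k$ with different outgoing edges differ on an edge to a shared element.
This is possible because $m$ distinct sets have distinct traces on some $m-1$
points~\cite{Bondy}. Shared elements of positive height keep exactly their edges
to shared elements. We start this process with at most $n(w+2)^n$ elements, and
each round multiplies the number of shared ones by at most $w+3$. The bound $s$
is thus respected.

Every element is assigned the label of its original, and the root is the
representative of the root of $M$. Condition (S3) holds by construction.

For (S1), every element other than a variable retains witnesses for its
existential restrictions and has no successors beyond those of its original. By
induction, the labels are correct outside depth $0$, since the only cycles there
lie in $\Smf$. The assigned labels also solve the equations at depth $0$, so they
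are contained in the greatest fixpoint.

For the converse inclusion, transfer the greatest fixpoint at the copies of depth
$0$ to their originals, and add it to the greatest fixpoint of $M$. We claim that
the result is a post-fixpoint in $M$. Existential conjuncts transfer because
edges map to edges. If a universal conjunct is false at an original, then a
violating successor was selected. It is represented outside depth $0$, with its
correct label, so the conjunct is false at the copy too. This proves (S1).

For (S2), a copy of depth $i$ has a path of length $n-i$ to some variable, and it
is the only element with a path of that length to this variable. It is thus
bisimilar only to itself. Shared elements keep their height. Two bisimilar shared
elements have the same height and, by induction on height, the same successors in
the sketch. By the choice of the additional successors, they have the same
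successors in $M$, and so they are equal by minimality.

For (S4), the map $g$ shows that $b$ fits the root. If some $a\in P$ fitted the
root, then mapping elements to their originals would show that $a$ fits the root
of $M$.
\end{proof}

\end{document}
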